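\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cL}{\mathcal L}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fH}{\mathfrak H}
\newcommand{\fX}{\mathfrak X}
\newcommand{\va}{\mathbf a}
\newcommand{\vb}{\mathbf b}
\newcommand{\vx}{\mathbf x}
\newcommand{\one}{\mathbf 1}
\newcommand{\tr}{\operatorname{tr}}

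\title{A notion of independence and a matrix model for the $\beta$-convolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $c>0$ we construct a product of non-commutative probability spaces in which the law of a sum is the high-temperature $\beta$-convolution $\oplus_c$ of the laws of its terms. The product is defined for arbitrary states on $C^*$-algebras, and it is symmetric and functorial. It converges to the tensor product as $c\to0$ and to the free product as $c\to\infty$. We thus obtain a family of notions of independence which joins classical independence to freeness and has additive cumulants of all orders. We also show that, for every $\beta>0$ and in every dimension, the mean spectral distribution of the $\beta$-sum is that of a sum of two real symmetric matrices, simultaneously for all linear combinations of the two terms.
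\end{abstract}

\tableofcontents

\section{Introduction}

For $\beta=1,2,4$, the Dyson Brownian motion
\begin{equation}\label{dbm}
d\lambda_i(t)=\sqrt2\,db_i(t)-\lambda_i(t)\,dt+\beta\sum_{j\ne i}\frac{dt}{\lambda_i(t)-\lambda_j(t)},\qquad 1\le i\le d,
\end{equation}
describes the spectrum of a matrix to which independent invariant increments are added. Allez and Guionnet \cite{AG} obtained it for all $\beta\in[0,2]$ by alternating at random between invariant increments and increments which commute with the current matrix. They observed that $\beta$-ensembles therefore lie between classical and free convolution, and asked whether a general $\beta$-convolution exists.

Such an operation has since been defined by analytic means. In dimension $d$, the $\beta$-sum of two spectra is obtained by multiplying multivariate Bessel functions \cite{GM,BCG}. It is a linear functional on symmetric polynomials, whose positivity is a long-standing conjecture (see \cite{RV}). The passage from classical to free convolution takes place when $d\to\infty$ and $\beta d/2\to c$, which is the regime of the Gauss--Wigner crossover \cite{ABG}. The limiting operation $\oplus_c$ was introduced by Mergny and Potters \cite{MP} and by Benaych-Georges, Cuenca and Gorin \cite{BCG}. It is commutative and associative, and it is linearized by cumulants. Mergny \cite{Mergny} recently proved, by geometric function theory, that $\oplus_c$ and its multiplicative counterpart preserve probability measures.

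These constructions do not say what is being added. The classical and the free convolution give the law of $a+b$ for two self-adjoint operators in a definite relative position, and this position does not depend on which $a$ and $b$ we pick in the two algebras. Our aim is to construct the relative position which corresponds to $\oplus_c$.

Other interpolations between classical independence and freeness are known. The $q$-Gaussian variables of Bo\.zejko and Speicher \cite{BS} do not lead to a convolution \cite{LM}. The $t$-freeness of Benaych-Georges and L\'evy \cite{BL} does, but it does not have cumulants of all orders. In the high-temperature regime, Jacobi matrices are known for particular laws, such as the crossover law itself \cite{DS}. To our knowledge there was no model for the addition of general variables.

We give one in Theorem \ref{main}. The idea is to attach infinitely many independent copies of each algebra to the atoms of a Poisson--Dirichlet sequence, and to let the algebra act on one copy chosen by size-biasing. The resulting Hilbert spaces are graded by orthogonal polynomials in the weights. We keep the components in which the degrees of the two algebras are adjacent, and glue them by explicit $2\times2$ reflections. Since the algebras need not be commutative, the construction can be iterated to add any number of variables.

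We then return to matrices and to a fixed $\beta>0$. Theorem \ref{pencil} shows that the mean spectral distribution of a $\beta$-sum comes from a pencil of real symmetric matrices. Hence the linear trace inequalities for matrix pencils hold for the $\beta$-sum at every $\beta$. The proof rests on a random version of Laguerre's polar derivative. Hyperbolic polynomials were used for the finite free convolution, which is the case $\beta=\infty$, by Garza-Vargas, Srivastava and Stier \cite{GSS}. We do not settle the positivity conjecture for the joint law of the $d$ eigenvalues.

\section{Statement of the results}

Fix $c>0$ and write $(x)_n=x(x+1)\cdots(x+n-1)$. Let $p=(p_1,p_2,\dots)$ have the Poisson--Dirichlet law of parameter $c$. It satisfies $\sum p_i=1$ and Ewens' formula \cite{Pitman}: for integers $e_1,\dots,e_l\ge1$,
\begin{equation}\label{ewens}
\E\sum_{i_1,\dots,i_l\ \mathrm{distinct}}p_{i_1}^{e_1}\cdots p_{i_l}^{e_l}=\frac{c^l\,(e_1-1)!\cdots(e_l-1)!}{(c)_{e_1+\dots+e_l}}\,.
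\end{equation}
Let $\mu$ be a compactly supported probability measure on $\R$, and let the $\zeta_i$ be i.i.d.\ with law $\mu$ and independent of $p$. The \emph{Markov--Krein transform} $M_c\mu$ is the law of $\sum p_i\zeta_i$. The identity of Cifarelli and Regazzini \cite{CR} states that
\begin{equation}\label{mk}
\E\Big[\Big(\sum_ip_i\,g(\zeta_i)\Big)^{-c}\Big]=\exp\Big(-c\int\log g\,d\mu\Big)
\end{equation}
whenever $g$ is continuous and positive on the support of $\mu$. Taking $g(x)=1-ux$ with $u$ small shows that $M_c$ is injective.

\begin{definition}[\cite{MP,BCG,Mergny}]
Let $X$ and $Y$ be independent, with laws $M_c\mu$ and $M_c\nu$. We denote by $\mu\oplus_c\nu$ the probability measure whose transform is the law of $X+Y$. If $\mu$ and $\nu$ are carried by $[0,\infty)$, we denote by $\mu\otimes_c\nu$ the probability measure whose transform is the law of $XY$.
\end{definition}

The classical cumulants of $M_c\mu$ are polynomials in the moments of $\mu$, and they are additive under $\oplus_c$. Up to normalization they are the cumulants of \cite{BCG}.

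A $C^*$-probability space is a unital $C^*$-algebra together with a state. We write $\cA*\cB$ for the full unital free product, so that a state on $\cA*\cB$ is a joint law of the two algebras. Our main result is the following.

\begin{theorem}\label{main}
Let $c>0$. To any two $C^*$-probability spaces $(\cA,\varphi)$ and $(\cB,\psi)$, Definition \ref{defprod} associates a state $\chi=\varphi\star_c\psi$ on $\cA*\cB$, which extends $\varphi$ and $\psi$ and has the following properties.
\begin{enumerate}
\item For all self-adjoint $a\in\cA$ and $b\in\cB$, with laws $\mu$ and $\nu$, the law of $a+b$ is $\mu\oplus_c\nu$.
\item If moreover $a,b\ge0$, then $\chi((ab)^n)=\int x^n\,d(\mu\otimes_c\nu)$ for all $n\ge0$.
\item The product is symmetric in its two factors. For unital $*$-homomorphisms $f:\cA_0\to\cA$ and $g:\cB_0\to\cB$,
\[(\varphi\star_c\psi)\circ(f*g)=(\varphi\circ f)\star_c(\psi\circ g).\]
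\item For centered $a_1,a_2\in\cA$ and $b_1,b_2\in\cB$,
\begin{equation}\label{abab}
\chi(a_1b_1a_2b_2)=\frac{\varphi(a_1a_2)\,\psi(b_1b_2)}{1+c}\,.
\end{equation}
The state $\varphi\star_c\psi$ converges pointwise to the tensor product state as $c\to0$, and to the free product state as $c\to\infty$.
\end{enumerate}
\end{theorem}

The proof of the first point does not assume that $\mu\oplus_c\nu$ exists. Since $\cA$ may itself be a free product, an immediate induction gives the next statement.

\begin{corollary}\label{many}
Let $c>0$ and let $(\cA_j,\varphi_j)_{j\ge1}$ be $C^*$-probability spaces. There is a state on their free product which extends every $\varphi_j$ and has the following property. For every $r$ and all self-adjoint $a_j\in\cA_j$ with laws $\mu_j$, the sum $a_1+\dots+a_r$ has law $\mu_1\oplus_c\dots\oplus_c\mu_r$.
\end{corollary}

Thus the law of a sum does not depend on the order in which the products are formed. The product of states itself should not be expected to be associative, in view of the classification theorems of \cite{Speicher,BGS}. We also do not claim that it preserves traces. Our second result gives a tracial model along any pencil, and it holds at finite $d$.

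Fix $\beta>0$ and $d\ge1$. Let $P_\kappa$ be the monic Jack polynomials of parameter $2/\beta$ in $d$ variables \cite[VI.10]{Mac}, and set $\hat P_\kappa=P_\kappa/P_\kappa(1,\dots,1)$. Define $r_\kappa>0$ by $e^{y_1+\dots+y_d}=\sum_\kappa r_\kappa P_\kappa(y)$. The multivariate Bessel function is
\[B(\va,y)=\sum_\kappa r_\kappa\hat P_\kappa(\va)P_\kappa(y).\]
The \emph{$\beta$-sum} of $\va,\vb\in\R^d$ is the linear functional $\cL_{\va,\vb}$ on symmetric polynomials in $\lambda=(\lambda_1,\dots,\lambda_d)$ such that, as power series in $y$,
\begin{equation}\label{betasum}
\cL_{\va,\vb}[B(\lambda,y)]=B(\va,y)B(\vb,y).
\end{equation}
For $\beta=1$ (resp.\ $\beta=2$) it is the expectation over the spectrum of $\mathrm{diag}(\va)+O\,\mathrm{diag}(\vb)\,O^*$, where $O$ is a Haar orthogonal (resp.\ unitary) matrix. We write $\vx=(\va,\vb)$ and denote the normalized trace by $\tr$.

\begin{theorem}\label{pencil}
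Let $\beta>0$, $d\ge1$ and $D=1!\,2!\cdots d!$. For all $\vx,\vx'\in\R^{2d}$ there exist bounded random real symmetric matrices $A,A'$ of size $dD$ such that, for all $s,t\in\R$ and all integers $r\ge0$,
\[\E\tr\big[(sA+tA')^r\big]=\frac1d\,\cL_{s\vx+t\vx'}[\lambda_1^r+\dots+\lambda_d^r].\]
\end{theorem}

In particular, the numbers $d^{-1}\cL_\vx[\sum\lambda_i^r]$ are the moments of a compactly supported probability measure $\sigma_\vx$. When $\vx=(\va,0)$ and $\vx'=(0,\vb)$, the matrices $A$ and $A'$ play the role of the two terms of the $\beta$-sum.

\begin{corollary}\label{ineq}
Let $\beta>0$, and let $\phi:\R\to\R$ be convex.
\begin{enumerate}
\item The function $\vx\mapsto\int\phi\,d\sigma_\vx$ is convex on $\R^{2d}$.
\item If $Q_\vx$ is the quantile function of $\sigma_\vx$, then $\int_0^1\phi(Q_\vx-Q_{\vx'})\le\int\phi\,d\sigma_{\vx-\vx'}$.
\item If $\vb$ has nonnegative entries, then $t\mapsto\int e^x\,d\sigma_{(\va,-t\vb)}(x)$ is the Laplace transform of a positive measure on $[0,\infty)$.
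\end{enumerate}
\end{corollary}

\begin{corollary}\label{hot}
Let $c>0$ and let $\mu,\nu$ be compactly supported. There exist uniformly bounded real symmetric matrices $A_n,A'_n$ such that, for all $s,t\in\R$, the empirical spectral measure of $sA_n+tA'_n$ converges to $\mu^s\oplus_c\nu^t$. Here $\mu^s$ is the image of $\mu$ by $x\mapsto sx$.
\end{corollary}

In Section \ref{spaces} we study the graded spaces attached to one algebra. In Section \ref{product} we glue two of them and prove Theorem \ref{main}. Section \ref{polar} is devoted to random polar derivatives, and Section \ref{end} contains the proofs of Theorem \ref{pencil} and of its corollaries.

\section{Properties of the Poisson--Dirichlet spaces}\label{spaces}

In the commutative case, the grading used below is the decomposition of functionals of a Dirichlet process into orthogonal polynomials; see Griffiths \cite{Griffiths} and Peccati \cite{Peccati}. We formulate it so that it depends only on a Hilbert space and a unit vector. This is what allows non-commutative algebras.

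\subsection{Monomials and gradings}

Let $H$ be a Hilbert space and $\xi\in H$ a unit vector. Inner products are linear in the second variable. Let $H^{\otimes\infty}$ be the infinite tensor product with respect to $\xi$, and let $\one=\xi\otimes\xi\otimes\cdots$. For distinct $i_1,\dots,i_l$, we write $h_1^{(i_1)}\cdots h_l^{(i_l)}$ for the tensor with $h_s$ in position $i_s$ and $\xi$ elsewhere. For $a\in B(H)$, we write $a^{(i)}$ for $a$ acting in position $i$.

A \emph{monomial} of degree $m_1+\dots+m_l$ is a function
\[F(p)=\sum_{i_1,\dots,i_l\ \mathrm{distinct}}p_{i_1}^{m_1}\cdots p_{i_l}^{m_l}\;h_1^{(i_1)}\cdots h_l^{(i_l)},\qquad l\ge0,\ m_s\ge1,\ h_s\in H.\]
A \emph{marked monomial} of degree $j+m_1+\dots+m_l$, where $j\ge0$ and $h\in H$, is a function
\begin{equation}\label{marked}
W(p,i)=p_i^{\,j}\sum_{\substack{i_1,\dots,i_l\ \mathrm{distinct}\\ \text{and different from }i}}p_{i_1}^{m_1}\cdots p_{i_l}^{m_l}\;h^{(i)}h_1^{(i_1)}\cdots h_l^{(i_l)}.
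\end{equation}
These sums converge absolutely and are bounded. Let $\cV_n$ (resp.\ $\cW_n$) be the span of the monomials (resp.\ marked monomials) of degree at most $n$, with $\cV_{-1}=\cW_{-1}=0$. We put $\cV=\bigcup\cV_n$ and $\cW=\bigcup\cW_n$, and identify functions which agree almost surely. The inner products are
\[\langle F,G\rangle=\E\langle F(p),G(p)\rangle,\qquad\langle W,W'\rangle=\E\sum_ip_i\langle W(p,i),W'(p,i)\rangle.\]
In the completions we set
\[\cH_n=\overline{\cV_n}\ominus\overline{\cV_{n-1}},\qquad\cK_n=\overline{\cW_n}\ominus\overline{\cW_{n-1}}.\]

The formula $(aW)(p,i)=a^{(i)}W(p,i)$ defines a unital $*$-representation of $B(H)$. It replaces $h$ by $ah$ in \eqref{marked}, so it preserves each $\cW_n$, and therefore each $\cK_n$. The representation on $\cK_0=\{h^{(i)}:h\in H\}$ is the original one on $H$.

The map $(\iota F)(p,i)=F(p)$ is an isometry, and $\iota\cV_n\subset\cW_n$, as one sees by distinguishing whether $i$ is one of the $i_s$. Its adjoint is $(\iota^*W)(p)=\sum_ip_iW(p,i)$, so that $\iota^*\cW_n\subset\cV_{n+1}$.

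\begin{lemma}\label{natural}
Let $H_0\subset H$ be a closed subspace containing $\xi$, and let $E$ be the orthogonal projection of $H^{\otimes\infty}$ onto $H_0^{\otimes\infty}$. Then $E$ commutes with $\iota$, and it projects $\cH_n$ and $\cK_n$ onto subspaces which coincide with the spaces $\cH_n$ and $\cK_n$ built on $H_0$. Moreover,
\[\cV_n=\bigoplus_{m\le n}(\cV_m\cap\cH_m),\]
so that $\cV_n\cap\cH_n$ is dense in $\cH_n$.
\end{lemma}

\begin{proof}
The projection $E$ sends a monomial, marked or not, to a monomial of the same degree over $H_0$. Being self-adjoint, it commutes with the projections onto $\overline{\cV_n}$ and $\overline{\cW_n}$. This gives the first statement. Any element of $\cV_n$ is built on a finite-dimensional $H_0$. The corresponding space $\cV_n$ is finite-dimensional, so it is the sum of its graded components, and the second statement follows from the first.
\end{proof}

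\subsection{Integration by parts}

For a monomial $F$ of degree $n$ we set
\[(\nabla F)(p,i)=\frac{\partial F}{\partial p_i}(p)-nF(p),\]
where the derivative is taken term by term. Its first term belongs to $\cW_{n-1}$, and $\iota^*\nabla F=0$ by Euler's identity.

\begin{lemma}\label{ibp}
For every marked monomial $W$ of degree $m$ there is $W^\flat\in\cV_m$ such that, for all monomials $F$,
\begin{equation}\label{ibp1}
\langle\nabla F,W\rangle=(c+m)\langle\iota F,W\rangle-\langle F,W^\flat\rangle.
\end{equation}
Hence $\nabla$ extends to a linear map $\cV\to\cW$. If $\langle\xi,a\xi\rangle=0$, then for $F,G\in\cV$,
\begin{equation}\label{ibp2}
\langle\nabla F,a\,\iota G\rangle+\langle\iota F,a\nabla G\rangle=c\,\langle\iota F,a\,\iota G\rangle.
\end{equation}
\end{lemma}

\begin{proof}
Let $F$ have degree $n$ and let $W$ be as in \eqref{marked}. We expand $\langle\iota F,W\rangle=\sum_\tau t_\tau$ according to the pattern $\tau$ of coincidences between the indices of $F$ and those of $W$, including the marked index $i$. There are finitely many patterns. Each $t_\tau$ is an inner product of tensors which depends only on $\tau$, multiplied by an expectation \eqref{ewens} of total degree $n+m+1$. In this expectation $p_i$ has exponent $e+j+1$, where $e=e(\tau)\ge0$ is its exponent in $F$.

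If $e+j\ge1$, lowering this exponent by one multiplies \eqref{ewens} by $(c+n+m)/(e+j)$. With the convention $0/0=0$, we get
\begin{equation}\label{lower}
\langle\nabla F+n\iota F,W\rangle=(c+n+m)\sum_\tau\frac{e}{e+j}\,t_\tau.
\end{equation}
If $j\ge1$, put $W^\flat(p)=j\sum_iW(p,i)$. If $j=0$, let $W^\flat$ be $c\langle\xi,h\rangle$ times the monomial with data $(m_s,h_s)_{s\le l}$. In both cases $W^\flat\in\cV_m$ and
\[\langle F,W^\flat\rangle=(c+n+m)\sum_\tau\Big(1-\frac e{e+j}\Big)t_\tau.\]
For $j\ge1$ this is the same lowering of the exponent. For $j=0$ only the patterns with $e=0$ occur, and deleting an index of exponent one multiplies \eqref{ewens} by $(c+n+m)/c$. Adding this identity to \eqref{lower} gives \eqref{ibp1}.

If a linear combination of monomials vanishes, then by \eqref{ibp1} its image under $\nabla$ is an element of $\cW$ orthogonal to $\cW$. Thus $\nabla$ is well defined on $\cV$.

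Finally, let $F,G$ be monomials of degrees $n,m$, and expand $\langle\iota F,a\,\iota G\rangle$ in the same way. Let $e$ and $j$ be the exponents of $p_i$ in $F$ and in $G$. The patterns with $e=j=0$ contain the factor $\langle\xi,a\xi\rangle=0$. On the left-hand side of \eqref{ibp2}, every other pattern is multiplied by
\[(c+n+m)\Big(\frac e{e+j}+\frac j{e+j}\Big)-n-m=c.\qedhere\]
\end{proof}

\subsection{The two isometries}

We set $\alpha_0^+=1$ and $\alpha_0^-=0$. For $n\ge1$ we set
\[\delta_n=2n+c-1>1,\qquad\alpha_n^+=\sqrt{\frac{n+c-1}{\delta_n}},\qquad\alpha_n^-=\sqrt{\frac n{\delta_n}}\,.\]

\begin{proposition}\label{ladder}
There are isometries $V_+:\cH_n\to\cK_n$ for $n\ge0$, and $V_-:\cH_n\to\cK_{n-1}$ for $n\ge1$, such that for $F\in\cV_n\cap\cH_n$,
\begin{align}
\iota F&=\alpha_n^+V_+F+\alpha_n^-V_-F,\label{lad1}\\
\nabla F&=-n\,\alpha_n^+V_+F+(n+c-1)\,\alpha_n^-V_-F.\label{lad2}
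\end{align}
The subspaces $V_+\cH_n$ and $V_-\cH_{n+1}$ of $\cK_n$ are orthogonal, and they span $\cK_n$ when $n=0$. If $\langle\xi,a\xi\rangle=0$ and $n\ge1$, then on $\cH_n$
\begin{equation}\label{small}
\|V_+^*\,a\,V_+\|\le\frac n{n+c-1}\,\|a\|.
\end{equation}
\end{proposition}

\begin{proof}
For $n=0$ we take $V_+=\iota$. Let $n\ge1$ and $F\in\cV_n\cap\cH_n$. We have $\iota F\in\cW_n$, and $\iota F\perp\cW_{n-2}$ because $\iota^*\cW_{n-2}\subset\cV_{n-1}$. Hence $\iota F=F^++F^-$ with $F^+\in\cK_n$ and $F^-\in\cK_{n-1}$.

By the definition of $\nabla$, the vector $\nabla F+n\iota F$ belongs to $\cW_{n-1}$. By \eqref{ibp1}, the vector $\nabla F-(n+c-1)\iota F$ is orthogonal to $\cW_{n-1}$. Therefore
\[\nabla F=-nF^++(n+c-1)F^-.\]
Since $\langle\iota F,\nabla F\rangle=0$, we get $n\|F^+\|^2=(n+c-1)\|F^-\|^2$, that is, $\|F^\pm\|=\alpha_n^\pm\|F\|$. We set $V_\pm F=F^\pm/\alpha_n^\pm$ and extend these maps by density.

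For $F\in\cH_n$ and $G\in\cH_{n+1}$ we have $\langle F^+,G^-\rangle=\langle\iota F,\iota G\rangle=0$. If $h\perp\xi$, then $F=\sum p_ih^{(i)}$ lies in $\cH_1$, and $h^{(i)}=\nabla F+\iota F=(c+1)F^-$. This shows that $\cK_0=V_+\cH_0\oplus V_-\cH_1$.

Finally, $a$ preserves $\cK_n$ and $\cK_{n-1}$. For $F,G\in\cV_n\cap\cH_n$, identity \eqref{ibp2} therefore reads
\[(2n+c)\langle F^+,aG^+\rangle=(2n+c-2)\langle F^-,aG^-\rangle.\]
Thus $\|V_+^*aV_+\|\le(\alpha_n^-/\alpha_n^+)^2\|a\|$, which is \eqref{small}.
\end{proof}

\section{Construction of the product and proof of Theorem \ref{main}}\label{product}

\subsection{Construction}

Let $(H,\xi)$ and $(H',\xi')$ be the GNS spaces of $(\cA,\varphi)$ and $(\cB,\psi)$. The objects of Section \ref{spaces} built on $H'$ carry a prime. Define
\[\fX=\bigoplus_{l\ge0}\cK_l\otimes(\cH'_l\oplus\cH'_{l+1}),\qquad\fX'=\bigoplus_{l\ge0}(\cH_l\oplus\cH_{l+1})\otimes\cK'_l.\]
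We call $l$ the \emph{level}. The algebra $\cA$ acts on $\fX$ through the spaces $\cK_l$, and $\cB$ acts on $\fX'$ through the spaces $\cK'_l$. Let $\fC\subset\fX$ be the subspace obtained by replacing each $\cK_l$ by $V_+\cH_l\oplus V_-\cH_{l+1}$, and define $\fC'\subset\fX'$ in the same way.

Write $\cH_{n,m}=\cH_n\otimes\cH'_m$. Unprimed operators act on the first factor and primed operators on the second. Each of $\fC$ and $\fC'$ is the orthogonal sum of one copy of $\cH_{0,0}$, one copy of $\cH_{n,n+1}$ and of $\cH_{n+1,n}$ for every $n\ge0$, and two copies of $\cH_{n,n}$ for every $n\ge1$. We define a unitary map $U:\fC'\to\fC$ by
\begin{align*}
UV'_+Z&=V_+Z&&(Z\in\cH_{0,0}),\\
UV'_-Z&=V_+Z&&(Z\in\cH_{n,n+1}),\\
UV'_+Z&=V_-Z&&(Z\in\cH_{n+1,n}),\\
U(x_+V'_+Z+x_-V'_-Z)&=y_+V_+Z+y_-V_-Z&&(Z\in\cH_{n,n},\ n\ge1),
\end{align*}
where in the last line
\begin{equation}\label{reflection}
\begin{pmatrix}y_+\\y_-\end{pmatrix}=R_n\begin{pmatrix}x_+\\x_-\end{pmatrix},\qquad
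R_n=\frac1{\delta_n}\begin{pmatrix}-1&\sqrt{\delta_n^2-1}\\ \sqrt{\delta_n^2-1}&1\end{pmatrix}.
\end{equation}
The matrix $R_n$ is the orthogonal reflection which fixes $(\sqrt{\delta_n-1},\sqrt{\delta_n+1})$. It has the shape of Young's orthogonal form, with axial distance $\delta_n$. From now on we identify $\fC'$ with $\fC$ by means of $U$.

It remains to let $\cB$ act on $\fX\ominus\fC$ and $\cA$ on $\fX'\ominus\fC$. We do this by attaching alternating words, as in the free product \cite{VDN} and its conditional version \cite{BLS}. Put
\[\fA_0=\fX\ominus\fC,\quad\fB_0=\fX'\ominus\fC,\quad\fA_{m+1}=(H\ominus\C\xi)\otimes\fB_m,\quad\fB_{m+1}=(H'\ominus\C\xi')\otimes\fA_m,\]
and let $\fA=\bigoplus\fA_m$ and $\fB=\bigoplus\fB_m$. Identifying $\fB$ with $\xi\otimes\fB$ and $\fA$ with $\xi'\otimes\fA$, we have
\begin{equation}\label{total}
\fH:=\fC\oplus\fA\oplus\fB=\fX\oplus(H\otimes\fB)=\fX'\oplus(H'\otimes\fA).
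\end{equation}
The second expression carries a unital representation $\pi$ of $\cA$, and the third one a unital representation $\pi'$ of $\cB$.

\begin{definition}\label{defprod}
The state $\varphi\star_c\psi$ is the vector state of $\Omega=V_+(\one\otimes\one')$ in the representation $\pi*\pi'$ of $\cA*\cB$ on $\fH$.
\end{definition}

The subspace $\cK_0\otimes\cH'_0$ is a copy of the GNS representation of $\varphi$, with cyclic vector $\Omega$. Hence this state extends $\varphi$, and likewise $\psi$.

\subsection{The law of a sum}

Define positive numbers $s_0=1,t_0,s_1,t_1,\dots$ successively by
\begin{equation}\label{weights}
t_n\alpha_n^+=s_n\alpha_{n+1}^-\quad(n\ge0),\qquad s_n\alpha_n^+\sqrt{\delta_n+1}=t_{n-1}\alpha_n^-\sqrt{\delta_n-1}\quad(n\ge1).
\end{equation}
An element of the algebraic tensor product $\cW\otimes\cV'$ has finitely many components in the spaces $\cK_l\otimes\cH'_m$. Let $J:\cW\otimes\cV'\to\fX$ multiply such a component by $s_l$ if $m=l$, by $t_l$ if $m=l+1$, and by $0$ otherwise. Define $J':\cV\otimes\cW'\to\fX'$ symmetrically. Then
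\begin{equation}\label{intertwine}
\pi(a)J=Ja,\qquad\pi'(b)J'=J'b.
\end{equation}
The next lemma is the reason for the choice of $U$.

\begin{lemma}\label{key}
For every $Z\in\cV\otimes\cV'$,
\[J\iota Z=J'\iota'Z,\qquad J\nabla Z+J'\nabla'Z=c\,J\iota Z-c\,\langle\one\otimes\one',Z\rangle\,\Omega.\]
\end{lemma}

\begin{proof}
By Lemma \ref{natural} we may assume that $Z\in(\cV_n\cap\cH_n)\otimes(\cV'_m\cap\cH'_m)$, and we can then use \eqref{lad1} and \eqref{lad2}.

$\bullet$ If $|n-m|\ge2$, all the terms vanish. If $Z=\one\otimes\one'$, then $J\iota Z=J'\iota'Z=\Omega$ and $\nabla Z=\nabla'Z=0$.

$\bullet$ Let $m=n+1$. Then $J\iota Z=t_n\alpha_n^+V_+Z$ and $J'\iota'Z=s_n\alpha_{n+1}^-V'_-Z$. These vectors are equal, by \eqref{weights} and the definition of $U$. Moreover
\[J\nabla Z=-n\,J\iota Z,\qquad J'\nabla'Z=(n+c)\,J'\iota'Z,\]
and the sum is $c\,J\iota Z$. The case $n=m+1$ is symmetric.

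$\bullet$ Let $n=m\ge1$. The vector $J\iota Z$ has coordinates $x=(s_n\alpha_n^+,\,t_{n-1}\alpha_n^-)$ along $(V_+Z,V_-Z)$, and $J'\iota'Z$ has the same coordinates along $(V'_+Z,V'_-Z)$. By \eqref{weights}, $x$ is proportional to $(\sqrt{\delta_n-1},\sqrt{\delta_n+1})$. Thus $R_nx=x$, which gives the first identity. In the same two systems of coordinates, both $J\nabla Z-\frac c2J\iota Z$ and $J'\nabla'Z-\frac c2J'\iota'Z$ are given by
\[\tilde x=\tfrac12\big(-(\delta_n+1)x_+,\ (\delta_n-1)x_-\big).\]
This vector is orthogonal to $x$. Thus $R_n\tilde x=-\tilde x$, and the two vectors add up to zero.
\end{proof}

\begin{proof}[Proof of the first point of Theorem \ref{main}]
Put $\hat a=\sum_ip_ia^{(i)}$, and define $\hat b$ in the same way on the second factor. Let $S=\hat a+\hat b$, and write $\langle\cdot\rangle$ for the vector state of $\one\otimes\one'$. The operators $a^{(i)}$ commute and are independent with law $\mu$ in the state of $\one$. Hence $\hat a$ and $\hat b$ are independent under $\langle\cdot\rangle$, with laws $M_c\mu$ and $M_c\nu$.

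The function $\hat a^n\one$ is a sum of monomials of degree $n$, and $\partial(\hat a^n\one)/\partial p_i=n\,a^{(i)}\hat a^{n-1}\one$. By the binomial formula, $Z_n=S^n(\one\otimes\one')$ satisfies
\[\nabla Z_{n+1}=(n+1)\big(a\,\iota Z_n-\iota\hat aZ_n\big),\qquad\nabla'Z_{n+1}=(n+1)\big(b\,\iota'Z_n-\iota'\hat bZ_n\big).\]
Let $T=\pi(a)+\pi'(b)$ and $\eta_n=J\iota Z_n$. We apply $J$ to the first identity and $J'$ to the second, and add. By \eqref{intertwine} and Lemma \ref{key},
\[(n+1)\,T\eta_n=(n+1+c)\,\eta_{n+1}-c\,\langle S^{n+1}\rangle\,\Omega.\]
Since $\eta_0=\Omega$, this means that, as formal power series in $u$,
\begin{equation}\label{resolvent}
(1-uT)\sum_{n\ge0}\frac{(c+1)_n}{n!}\,u^n\eta_n=G(u)\,\Omega,\qquad G(u):=\big\langle(1-uS)^{-c}\big\rangle.
\end{equation}
We apply $(1-uT)^{-1}$ and take the inner product with $\Omega$. Since $\langle\Omega,\eta_n\rangle=\langle S^n\rangle$ and $(c+1)_n=(1+n/c)(c)_n$, we obtain
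\[G(u)+\frac uc\,G'(u)=G(u)\sum_{n\ge0}\langle\Omega,T^n\Omega\rangle\,u^n.\]
Let $\omega$ be the spectral measure of the bounded self-adjoint operator $T$ at $\Omega$. As $G(0)=1$, the last equation integrates to $G(u)=\exp(-c\int\log(1-ux)\,d\omega(x))$. By \eqref{mk}, the measure $M_c\omega$ has the same moments as $S$. Both laws are compactly supported, so $\omega=\mu\oplus_c\nu$.
\end{proof}

\subsection{The moments of a product}

\begin{proof}[Proof of the second point]
For $h\in\cA$, the vector $\pi(h^*)\Omega$ lies in $\cK_0\otimes\cH'_0$, where $J$ is the identity. Hence $\langle\Omega,\pi(h)\eta_n\rangle=\langle\hat hS^n\rangle$, and \eqref{resolvent} gives, for large $z>0$,
\begin{equation}\label{subord}
\chi\big(h(z+a+b)^{-1}\big)\,\big\langle(z+S)^{-c}\big\rangle=\big\langle\hat h(z+S)^{-c-1}\big\rangle.
\end{equation}
By analyticity, this holds whenever $z+\min\operatorname{spec}a+\min\operatorname{spec}b>0$.

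Now let $a,b\ge0$. By continuity we may assume that $a$ is invertible. Let $h=a^{-1}$ and $y>\|a\|\|b\|$. We apply \eqref{subord} at $z=0$ to the pair $(yh,-b)$. Since $h(yh-b)^{-1}=(y-ba)^{-1}$, we get
\[\chi\big((y-ba)^{-1}\big)=-\frac1c\,\frac d{dy}\log\big\langle(y\hat h-\hat b)^{-c}\big\rangle.\]
Let $X$ and $Y$ be independent, with laws $M_c\mu$ and $M_c\nu$. Conditioning on the value of $\hat b$ and using \eqref{mk} twice, we find
\[\big\langle(y\hat h-\hat b)^{-c}\big\rangle=\E\exp\Big(-c\int\log\Big(\frac yx-Y\Big)d\mu(x)\Big)=e^{c\int\log x\,d\mu}\;\E\big[(y-XY)^{-c}\big].\]
By \eqref{mk} once more, $\chi((y-ba)^{-1})$ is the Stieltjes transform of $\mu\otimes_c\nu$. Finally, $\chi((ab)^n)$ is the complex conjugate of the real number $\chi((ba)^n)$.
\end{proof}

\subsection{Functoriality and the two limits}

\begin{proof}[Proof of the third point]
Exchanging the two algebras replaces $U$ by $U^{-1}$, because $R_n^2=1$. This proves the symmetry.

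The GNS space of $\varphi\circ f$ is $H_0=\overline{f(\cA_0)\xi}$, which is a reducing subspace for $f(\cA_0)$. The projection $E$ of Lemma \ref{natural} commutes with $f(\cA_0)$, with $\iota$ and with the gradings. It therefore commutes with $V_\pm$ and with their adjoints. The same holds for $g$. Hence the spaces $\fC$, $\fA_m$ and $\fB_m$ built for $(\varphi\circ f,\psi\circ g)$ are subspaces of those built for $(\varphi,\psi)$. These inclusions preserve $U$, $\Omega$ and the decompositions \eqref{total}, so they intertwine the representations.
\end{proof}

\begin{proof}[Proof of the fourth point]
By Proposition \ref{ladder}, we may identify $H$ with $\cK_0$ and with $\cH_0\oplus\cH_1$, and similarly for $H'$. The levels $l=0$ of $\fX$ and $\fX'$ then give two isometries $e,e':H\otimes H'\to\fH$ such that
\[\pi(a)e=e(a\otimes1),\qquad\pi'(b)e'=e'(1\otimes b).\]
They agree on $\cH_{0,0}\oplus\cH_{1,0}\oplus\cH_{0,1}$. On $\cH_{1,1}$ we have $e^*e'=1/\delta_1=1/(1+c)$, by \eqref{reflection}. For centered elements it follows that
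\[\chi(a_1b_1a_2b_2)=\big\langle e'(a_1^*\xi\otimes b_1^*\xi'),\,e(a_2\xi\otimes b_2\xi')\big\rangle,\]
which is \eqref{abab}.

$\bullet$ \emph{The limit $c\to0$.} We have $\|e-e'\|^2\le2c/(1+c)$, and
\[\|\pi'(b)e-e(1\otimes b)\|\le2\|b\|\,\|e-e'\|.\]
Moving $e$ through a word one letter at a time shows that every mixed moment converges to its value in the tensor product.

$\bullet$ \emph{The limit $c\to\infty$.} Let $\Pi$ be the orthogonal projection onto
\[\fB\oplus\bigoplus_lV_+\cH_l\otimes(\cH'_l\oplus\cH'_{l+1}).\]
Define $\Pi'$ symmetrically, and let $\Pi_\Omega$ be the projection onto $\C\Omega$. The operator $\Pi+\Pi'-1-\Pi_\Omega$ vanishes except on the two copies of $\cH_{n,n}$, $n\ge1$, where its norm is at most $1/\delta_n$ by \eqref{reflection}. Thus
\begin{equation}\label{almost}
\|\Pi+\Pi'-1-\Pi_\Omega\|\le\frac1{1+c}\,.
\end{equation}
If $a$ is centered, $\Pi\pi(a)\Pi$ vanishes on $\fB$ and at level $0$. At level $l\ge1$ its norm is at most $l\|a\|/(l+c-1)$, by \eqref{small}. The same holds for $\Pi'\pi'(b)\Pi'$ if $b$ is centered. The spaces $\fA$ and $\fB$ inherit a decomposition into levels from $\fA_0$ and $\fB_0$. Each representation preserves the level in its own decomposition \eqref{total}, and $U$ changes the level by at most one. So a word of length $L$ applied to $\Omega$ involves only levels at most $L$.

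Let $\eta$ be obtained by applying to $\Omega$ a fixed nonempty alternating word of centered elements. We claim that $\|\Pi\eta\|\to0$ if the leftmost letter is in $\cA$, and that $\|\Pi'\eta\|\to0$ if it is in $\cB$. For one letter this holds because $\Pi\Omega=\Pi'\Omega=\Omega$. Suppose that $\|\Pi'\eta\|\to0$. Then $\langle\Omega,\eta\rangle\to0$, so $\|\eta-\Pi\eta\|\to0$ by \eqref{almost}. Hence $\|\Pi\pi(a)\eta\|\to0$ for centered $a$. The other case is symmetric, and the claim follows by induction.

In particular, all alternating centered moments tend to $0$. Every word is a linear combination of $1$ and of alternating centered words, with coefficients which depend only on $\varphi$ and $\psi$. Hence all mixed moments converge to those of the free product.

In both limits, the convergence extends to $\cA*\cB$ because the words span a dense subspace.
\end{proof}

\section{Properties of random polar derivatives}\label{polar}

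\subsection{A hyperbolic polynomial}

A complex binary form of degree $m$ is a product $q=\ell_1\cdots\ell_m$ of linear forms on $\C^2$. For a probability vector $w\in\R^m$ and $v\in\C^2$, we set
\[\partial_{w,v}(\ell_1,\dots,\ell_m)=\sum_{i=1}^mw_i\,\ell_i(v)\prod_{j\ne i}\ell_j.\]
For equal weights this is Laguerre's polar derivative, up to normalization. In general it depends on $q$ and on the order of its factors. We remove the dependence on the order by multiplying over all orders.

Fix probability vectors $w^m\in\R^m$ for $1\le m\le d$. Put $N_0(q)=q$ for constant $q$, and
\[N_m(q;v_1,\dots,v_m)=\prod_{\tau\in S_m}N_{m-1}\big(\partial_{w^m,v_m}(\ell_{\tau(1)},\dots,\ell_{\tau(m)});v_1,\dots,v_{m-1}\big).\]
By induction, the right-hand side is a real polynomial which is symmetric in the $\ell_i$ and homogeneous of degree $1!\cdots m!$ in each $\ell_i$ and in each $v_j$. By the fundamental theorem on symmetric polynomials, it is a homogeneous polynomial of that degree in the coefficients of $q$. This justifies the definition. The construction uses no coordinates, so
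\begin{equation}\label{cov}
N_m(q\circ g^{-1};gv_1,\dots,gv_m)=N_m(q;v_1,\dots,v_m),\qquad g\in GL_2(\C).
\end{equation}
We define
\[F_w(\va,\vb)=N_d\Big(\prod_{i=1}^d(x+a_iy);\,(b_1,1),\dots,(b_d,1)\Big).\]
Adding a scalar to a vector will mean adding it to every entry.

\begin{lemma}\label{hyp}
The polynomial $F_w$ is homogeneous of degree $dD$. For real $\va,\vb$, the polynomial $z\mapsto F_w(\va+z,\vb)$ is monic of degree $dD$ and has only real roots.
\end{lemma}

\begin{proof}
Applying \eqref{cov} to diagonal matrices gives the homogeneity. Applying it to $g(x,y)=(x+zy,y)$ gives $F_w(\va+z,\vb)=F_w(\va,\vb+z)$. When $\va=0$ and $\vb=(1,\dots,1)$, each step sends $x^m$ to $x^{m-1}$, so $F_w=1$ at this point. This proves that the polynomial in $z$ is monic.

It now suffices to show that $F_w(\va,\vb)\ne0$ when all the $a_i$ and $b_j$ lie in the open upper half-plane $\mathbb H$, because we can then write $F_w(\va+z,\vb)=F_w(\va+z/2,\vb+z/2)$. Call a form \emph{stable} if it has no zero $(x:y)$ in $\overline{\mathbb H}\cup\{\infty\}$. Equivalently, it is a nonzero multiple of $\prod(x+a_iy)$ with all $a_i\in\mathbb H$.

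Let $q$ be stable, let $v=(b,1)$ with $b\in\mathbb H$, and let $(x:y)\in\overline{\mathbb H}\cup\{\infty\}$. For any order of the factors,
\[\frac{\partial_{w,v}q\,(x,y)}{q(x,y)}=\sum_iw_i\,\frac{b+a_i}{x+a_iy}\,.\]
The map $a\mapsto(b+a)/(x+ay)$ is either a nonzero constant, or a M\"obius map whose zero and pole lie outside $\mathbb H$. In both cases the image of $\mathbb H$ is convex and does not contain $0$. Hence $\partial_{w,v}q$ is stable. After $d$ steps, every factor of $F_w(\va,\vb)$ is a nonzero constant.
\end{proof}

\subsection{Moments of the determinant}

From now on the $w^m$ are independent, and $w^m$ has the Dirichlet law with all $m$ parameters equal to $\beta/2$. We use the following standard facts.

\begin{itemize}
\item[(a)] Jack polynomials are stable: setting the last variable to $0$ in $P_\kappa$ gives $P_\kappa$ in $d-1$ variables if $\kappa_d=0$, and gives $0$ otherwise. They extend to signatures by $P_{\kappa+(1^d)}=y_1\cdots y_d\,P_\kappa$. The extended family is orthogonal on the torus for the weight $\prod_{i<j}|y_i-y_j|^\beta$, and $P_\kappa(1/y)=P_{(-\kappa_d,\dots,-\kappa_1)}(y)$. See \cite[VI.10]{Mac}.
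\item[(b)] $B(\va+z,y)=e^{z(y_1+\dots+y_d)}B(\va,y)$; see \cite{OO}.
\item[(c)] Let $\va\in\R^d$, and define $\va'\in\R^{d-1}$ by $\sum_iw^d_i\prod_{j\ne i}(x+a_j)=\prod_i(x+a'_i)$. Then $\E\hat P_\kappa(\va')=\hat P_\kappa(\va)$ for every partition $\kappa$ with $\kappa_d=0$, each side being normalized in its own number of variables. This combines Anderson's formula for the law of $\va'$ \cite{Anderson} with the integral formula of Okounkov and Olshanski \cite[Section 6]{OO}.
\end{itemize}

Suppose that $\va,\vb$ are real and that $a_i+b_j>0$ for all $i,j$. Let $q_d=\prod(x+a_iy)$ and $q_{m-1}=\partial_{w^m,(b_m,1)}q_m$, where the factors of $q_m$ are listed in increasing order. To see that this makes sense, write $q_m=\gamma_m\prod_i(x+a_i^my)$. Then
\begin{equation}\label{chain}
q_{m-1}=\gamma_m\sum_iw_i^m(a_i^m+b_m)\prod_{j\ne i}(x+a_j^my).
\end{equation}
The coefficients in this sum are positive, so by induction the $a_i^{m-1}$ are real and interlace with the $a_i^m$. In particular, they stay between $\min a_i$ and $\max a_i$.

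\begin{lemma}\label{moments}
For every integer $n\ge0$, we have $\E[q_0^n]=\cL_{\va,\vb}[(\lambda_1\cdots\lambda_d)^n]$.
\end{lemma}

\begin{proof}
Call the right-hand side $K_d(\va,\vb)$, and note that $(\lambda_1\cdots\lambda_d)^n=\hat P_{(n^d)}(\lambda)$. By (a), the polynomial $P_{(n^d)}$ occurs in $P_\kappa P_\rho$ only if $\rho=(n-\kappa_d,\dots,n-\kappa_1)$. Therefore \eqref{betasum} gives
\begin{equation}\label{kernel}
K_d(\va,\vb)=(b_1\cdots b_d)^n\sum_{\kappa\subset(n^d)}\theta_\kappa\,\frac{P_\kappa(\va)\,P_\kappa(1/\vb)}{P_\kappa(1,\dots,1)}
\end{equation}
for some constants $\theta_\kappa$. Taking $\vb=(1,\dots,1)$ and using (b), we find $\sum\theta_\kappa P_\kappa(\va)=\prod(1+a_i)^n$. By stability, $\theta_\kappa$ does not depend on $d$.

The polynomial $K_d$ has degree at most $n$ in each variable. We homogenize it to a polynomial $K_d(q;v_1,\dots,v_d)$ which has degree $n$ in each $v_j=(b_j,1)$ and in the coefficients of $q=\prod(x+a_iy)$. It has the invariance \eqref{cov}. Indeed, invariance under diagonal matrices follows from homogeneity, and invariance under $(x,y)\mapsto(x+zy,y)$ follows from (b). Invariance under $(x,y)\mapsto(y,x)$ is the identity
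\[K_d(\va,\vb)=\prod_i(a_ib_i)^n\,K_d(1/\va,1/\vb),\]
which follows from \eqref{kernel} and from $K_d(\va,\vb)=K_d(\vb,\va)$. These maps generate $GL_2(\C)$.

With $K_0(q)=q^n$, we claim that
\begin{equation}\label{rec}
K_d(q;v_1,\dots,v_d)=\E\,K_{d-1}(\partial_{w^d,v_d}q;v_1,\dots,v_{d-1}).
\end{equation}
The right-hand side does not depend on the order of the factors of $q$, because $w^d$ is exchangeable. Both sides are invariant polynomials, so it suffices to treat $v_d=(1,0)$ and $q=\prod(x+a_iy)$ with $\va$ real. The left-hand side is then the coefficient of $b_d^n$ in \eqref{kernel}, namely
\[(b_1\cdots b_{d-1})^n\sum_{\kappa\subset(n^{d-1})}\theta_\kappa\,\hat P_\kappa(\va)\,P_\kappa(1/b_1,\dots,1/b_{d-1}).\]
The right-hand side is the same sum with $\E\hat P_\kappa(\va')$ in place of $\hat P_\kappa(\va)$. They agree by (c). Iterating \eqref{rec} proves the lemma.
\end{proof}

\section{Proof of Theorem \ref{pencil} and of its corollaries}\label{end}

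\begin{proof}[Proof of Theorem \ref{pencil}]
By Lemma \ref{hyp}, for $\vx=(\va,\vb)\in\R^{2d}$ we can write
\[F_w(\va+z,\vb)=\prod_{k=1}^{dD}(z+\Lambda_k(\vx))\]
with real $\Lambda_k(\vx)$. These numbers are bounded uniformly in $w$, since $F_w$ depends continuously on $w$ in a compact set. We first show that
\begin{equation}\label{powers}
\frac1D\,\E\sum_k\Lambda_k(\vx)^r=\cL_\vx[\lambda_1^r+\dots+\lambda_d^r].
\end{equation}

For small real $u$, we run the chain \eqref{chain} from the pair $(1+u\va,u\vb)$. Its final value $q_0$ is positive, and $q_0=1+O(u)$ uniformly in $w$. By construction, $F_w(1+u\va,u\vb)$ is the product of the $D$ values of $q_0$ obtained by permuting the entries of each $w^m$ in all possible ways. These values have the same law, so
\[\frac1D\,\E\sum_k\log(1+u\Lambda_k(\vx))=\E\log q_0=\sum_{j=1}^r\frac{(-1)^{j-1}}j\,\E\big[(q_0-1)^j\big]+O(u^{r+1}).\]
By Lemma \ref{moments}, homogeneity and (b),
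\[\E\big[(q_0-1)^j\big]=\cL_\vx\Big[\Big(\prod_i(1+u\lambda_i)-1\Big)^j\Big].\]
Comparing the coefficients of $u^r$ gives \eqref{powers} for $r\ge1$. The case $r=0$ is trivial.

We now use the theorem of Helton and Vinnikov \cite{HV}, in the form given in \cite{LPR}. It states that if $Q$ is a real ternary form of degree $n$ with $Q(1,0,0)=1$, and if $z\mapsto Q(z,s,t)$ has only real roots for all real $s,t$, then $Q(z,s,t)=\det(z+sA+tA')$ for some real symmetric matrices $A,A'$ of size $n$. By Lemma \ref{hyp}, it applies to
\[Q(z,s,t)=F_w(s\va+t\va'+z,\,s\vb+t\vb'),\qquad\text{where }\vx'=(\va',\vb').\]
The set of triples $(w,A,A')$ satisfying this identity is semialgebraic, so $(A,A')$ can be chosen measurably in $w$. The eigenvalues of $sA+tA'$ are the $\Lambda_k(s\vx+t\vx')$, and \eqref{powers} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ineq}]
By Theorem \ref{pencil}, $\sigma_{s\vx+t\vx'}$ is the mean spectral measure of $sA+tA'$. The first point follows from the convexity of $A\mapsto\tr\phi(A)$.

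For the second point, pairing the ordered eigenvalues of $A$ and $A'$ gives a coupling of $\sigma_\vx$ and $\sigma_{\vx'}$. By Lidskii's theorem \cite[III.4]{Bhatia}, the vector of differences of these eigenvalues is majorized by the spectrum of $A-A'$. The mean of the cost $\phi(x-x')$ under this coupling is therefore at most $\E\tr\phi(A-A')$. The quantile coupling minimizes every such convex cost, which gives the result.

For the third point we take $\vx=(\va,0)$ and $\vx'=(0,\vb)$. The mean spectral measure of $A'$ is the empirical measure of $\vb$, so $A'\ge0$ almost surely. By Stahl's theorem \cite{Stahl}, $t\mapsto\tr e^{A-tA'}$ is then completely monotone on $[0,\infty)$. Its expectation is completely monotone as well, and Bernstein's theorem concludes.
\end{proof}

\begin{proof}[Proof of Corollary \ref{hot}]
Choose uniformly bounded $\va^d,\vb^d\in\R^d$ whose empirical measures converge to $\mu$ and $\nu$, and take $\beta=2c/d$. The law of large numbers for $\beta$-addition of \cite{BCG}, together with the identification of the limit in \cite[Section 3.4]{BCG}, states that the moments of $\sigma_{(s\va^d,t\vb^d)}$ converge to those of $\mu^s\oplus_c\nu^t$.

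We apply Theorem \ref{pencil} to $(\va^d,0)$ and $(0,\vb^d)$. The mean spectral measures of $A$ and $A'$ are the empirical measures of $\va^d$ and $\vb^d$, so these matrices are almost surely bounded uniformly in $d$. Let $(A_d,A'_d)$ be a direct sum of independent samples of $(A,A')$. With enough samples, there is a realization for which all the coefficients of the polynomials $\tr[(sA_d+tA'_d)^r]$, $r\le d$, are within $1/d$ of their expectations. For these realizations the moments converge for all $s,t$, and hence so do the empirical spectral measures.
\end{proof}

\end{document}
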